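\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{pro}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}_\mu^{1+\alpha}(M)}
\newcommand{\SE}{\mathcal{SE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable ergodicity and non-zero exponents]{Stable ergodicity and non-zero exponents: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Fayad and Pujals proved that non-uniform hyperbolicity holds on a $C^1$-open and dense set of stably ergodic diffeomorphisms. We give a direct proof that quotes no perturbation theorem.

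\vskip 1\baselineskip
{\bf Ergodicit\'e stable et exposants non nuls : une preuve \'el\'ementaire}

\vskip 0.5\baselineskip
\noindent {\sc R\'esum\'e.} D'apr\`es Bochi, Fayad et Pujals, l'hyperbolicit\'e non uniforme est satisfaite sur un ouvert dense, en topologie $C^1$, de diff\'eomorphismes stablement ergodiques. Nous en donnons une preuve directe, sans admettre aucun th\'eor\`eme de perturbation.
\end{abstract}

\maketitle

When ergodicity survives all small perturbations of a conservative diffeomorphism, one expects some hyperbolicity to be responsible. The known proof of this expectation draws on a large part of $C^1$ perturbation theory. The purpose of this note is to show that a few explicit constructions are enough.

\medskip

Throughout, $M$ is a compact Riemannian manifold of dimension $d\ge2$, $\mu$ is a smooth volume of total mass one, and $\alpha>0$. The space $\Diff$ of $C^{1+\alpha}$ diffeomorphisms preserving $\mu$ carries the $C^1$ topology. We write $\SE$ for the interior in $\Diff$ of the set of ergodic maps.

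The following result of~\cite{BFP} settled a question raised in~\cite{BuDoPe}.

\begin{theorem}\label{t.main}
For every $f$ in an open and dense subset $\cR$ of $\SE$, no Lyapunov exponent of $f$ vanishes, and there is a dominated splitting $TM=E^+\oplus E^-$ whose bundles are almost everywhere the sums of the Oseledets spaces with positive and with negative exponents, respectively.
\end{theorem}

\begin{rem}
The argument in~\cite{BFP} is a short deduction from four papers: the dichotomy of~\cite{BDP}, which needs the conservative closing lemma~\cite{PR}; the pasting lemma of~\cite{AM}, which needs the Dacorogna--Moser theorem~\cite{DM}; and the results of~\cite{BV} and~\cite{BB} on exponents. The later generic dichotomy of~\cite{ACW} is no shortcut, since it uses~\cite{BV} and a refinement of~\cite{BB}.

None of these results is assumed here. We do without the dichotomy, the pasting lemma and the Dacorogna--Moser theorem, and we prove what we need of the others. The prerequisites are the classical theorems of Oseledets, Rokhlin, Lebesgue and Vitali, and the basic properties of dominated splittings.
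\end{rem}

We keep the semicontinuity scheme of~\cite{BFP} and supply it with three perturbations:
\begin{itemize}
\item[1.]
A gap in the Lyapunov spectrum that is not dominated can be used to lower the sum of the exponents above it. This is the ergodic case of \cite[proposition~4.17]{BV}. The idea of exchanging Oseledets directions is Ma\~n\'e's~\cite{M2}, and the rotating cylinders and the case distinction come from~\cite{B,BV}. Our proof is short because the exchange takes place in one tangent space, where the nested rotations become a single flow, and because one Rokhlin tower suffices.

\item[2.]
The same flow changes the sum of the exponents in a middle bundle of a dominated splitting. The statement and the use of Jensen's inequality are due to Baraviera and Bonatti~\cite{BB}, after Shub and Wilkinson~\cite{SW}.

\item[3.]
If all exponents are small, then a periodic ball can be created. This replaces~\cite{BDP} and~\cite{AM}, and is the main novelty. To close an orbit we spread a displacement over time, as Pugh does~\cite{P}, but the linear algebra of~\cite{P,PR,Mai} gives way to the minimization of a determinant. That normalization is known in convex geometry~\cite{Ba,GS}; we have not seen it used to close orbits. Then, instead of linearizing the return map, we put a single sphere back in place with an explicit vector field.
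\end{itemize}

\begin{rem}
Our constructions neither lose derivatives nor need to gain any. So the proof applies unchanged to $C^\infty$ and to $C^1$ diffeomorphisms. For the latter, the obstacle noted in~\cite{BFP} was removed by Avila's regularization theorem~\cite{Av}, which we do not need.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip

We first fix notation and list the standard facts to be used; see \cite[appendix~B]{BDV} and~\cite{A}.

A $Df$-invariant splitting $E\oplus F$ with $\dim E=p$, $0<p<d$, is \emph{dominated of index $p$} if for some $m\ge1$ we have $|Df^m v|\le\frac12|Df^m u|$ for all unit vectors $u\in E$, $v\in F$ based at the same point. Such a splitting is continuous, and if it is given over an invariant set then it extends to the closure. A dominated splitting over $M$ has a continuation $E_g\oplus F_g$ for $g$ near $f$, which varies continuously with $g$. Let $I(f)$ be the set of indices of the dominated splittings of $f$ over $M$.

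Let $\lambda_1(f)\ge\dots\ge\lambda_d(f)$ be the Lyapunov exponents, integrated with respect to $\mu$. Then
\begin{equation}\label{e.Lambda}
\Lambda_p(f):=\lambda_1(f)+\dots+\lambda_p(f)
=\lim_{n\to\infty}\frac1n\int\log\|\wedge^pDf^n\|\,d\mu ,
\end{equation}
and the limit is an infimum. So $\Lambda_p$ is upper semicontinuous. Also $\Lambda_0=\Lambda_d=0$ and $\Lambda_p\ge0$. If $p\in I(f)$, then $\lambda_p(f)>\lambda_{p+1}(f)$, the bundles $E$ and $F$ are a.e.\ the Oseledets sums for the first $p$ and the last $d-p$ exponents, and $\Lambda_p(f)=\int\log|\det Df|_E|\,d\mu$. In that case $\Lambda_p$ is continuous near $f$.

A map $h\in\Diff$ is \emph{$\eps$-small} if $d(h(x),x)<\eps$ and $\|Dh(x)-\Id\|<\eps$ for all $x$, nearby tangent spaces being identified by parallel transport. We then call $f\circ h$ an \emph{$\eps$-perturbation} of $f$. The number $\eps$ is always taken small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
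\medskip

Here are the precise forms of the three steps.

\begin{prop}\label{p.gap}
If $f\in\Diff$ is ergodic, $0<p<d$ and $p\notin I(f)$, then every neighborhood $\cV$ of $f$ satisfies
$$\inf_{\cV}\Lambda_p\le\Lambda_p(f)-\tfrac12\big(\lambda_p(f)-\lambda_{p+1}(f)\big).$$
\end{prop}

\begin{prop}\label{p.sum}
If $f\in\Diff$ is ergodic and $p<q$ belong to $I(f)$, then $\Lambda_q-\Lambda_p$ is not constant on any neighborhood of $f$.
\end{prop}

\begin{prop}\label{p.ball}
For every $\eps>0$ there is $\eta>0$ such that every ergodic $f\in\Diff$ with $\lambda_1(f)<\eta$ has a non-ergodic $\eps$-perturbation.
\end{prop}

Let us deduce theorem~\ref{t.main}. Define $\cR$ as the set of $f\in\SE$ such that $\lambda_p(f)>0>\lambda_{p+1}(f)$ for some $p\in I(f)$. These maps have the required properties. Near such an $f$, the function $\lambda_p=\Lambda_p-\Lambda_{p-1}$ is lower semicontinuous and $\lambda_{p+1}=\Lambda_{p+1}-\Lambda_p$ is upper semicontinuous. Hence $\cR$ is open.

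Now take a non-empty open set $\cU\subset\SE$. To \emph{shrink} an open set will mean to replace it by a non-empty open subset. Shrinking $\cU$ around a map with the largest number of indices, we make $I(\cdot)$ equal to a constant $I$ on $\cU$. For every $\eta>0$, every non-empty open $\cV\subset\cU$ can then be shrunk so that
\begin{equation}\label{e.gaps}
\lambda_p-\lambda_{p+1}<\eta\quad\text{on $\cV$, for all $p\in\{1,\dots,d-1\}\setminus I$.}
\end{equation}
Indeed, for each such $p$ in turn, pass to the open subset where $\Lambda_p<\inf_\cV\Lambda_p+\eta/2$ and apply proposition~\ref{p.gap}.

Choose $\cV$ and $\eps$ so that all $\eps$-perturbations of maps in $\cV$ lie in $\cU$. If $I$ were empty, \eqref{e.gaps} would give maps in $\cV$ with arbitrarily small $\lambda_1$, and proposition~\ref{p.ball} would give a non-ergodic map in $\cU$. So $I\cup\{0,d\}$ consists of numbers $0=p_0<\dots<p_k=d$ with $k\ge2$.

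These numbers divide the exponents into $k$ blocks, whose sums $J_i=\Lambda_{p_i}-\Lambda_{p_{i-1}}$ are continuous on $\cU$. We have $J_1>0>J_k$, because the exponents add up to zero and are not all equal. By proposition~\ref{p.sum}, none of the other $J_i$ vanishes identically on an open set. So we can shrink $\cU$ until $|J_i|>c$ on $\cU$ for all $i$ and some $c>0$. Finally, \eqref{e.gaps} with $\eta=c/d^2$ gives $g\in\cU$ for which each exponent is within $c/d$ of the mean of its block. All exponents in the $i$-th block then have the sign of $J_i(g)$, and so $g\in\cR$. This proves the theorem, given the propositions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip

Our perturbations are built in one tangent space and then carried along an orbit. Suppose that $x,f(x),\dots,f^{m-1}(x)$ are distinct. (If $f$ is ergodic, almost every point is non-periodic.) On $T_xM$ consider the Euclidean norms
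$$|w|_j=|Df^j(x)w| .$$
The subscript $j$ also marks the corresponding angles, dual norms and operator norms. Let $Q\subset T_xM$ be a compact convex neighborhood of $0$; it is the unit ball unless otherwise stated. An \emph{$\eps$-sequence} at $x$ consists of volume-preserving $C^\infty$ diffeomorphisms $H_0,\dots,H_{m-1}$ of $T_xM$, supported in the interior of $Q$, such that
$$\|DH_j-\Id\|_j\le\eps\quad\text{everywhere.}$$
Its \emph{product} is $H=H_{m-1}\circ\dots\circ H_0$.

Take a smooth local chart $\phi\colon(T_xM,0)\to(M,x)$ with $D\phi(0)=\Id$ that sends a Lebesgue measure to $\mu$. (Integrate the density of $\mu$ along one coordinate.) Put $\phi_r(z)=\phi(rz)$ and $Q_r=\phi_r(Q)$. For small $r$ the sets $f^j(Q_r)$, $0\le j<m$, are disjoint. Let $h$ equal $(f^j\phi_r)\circ H_j\circ(f^j\phi_r)^{-1}$ on $f^j(Q_r)$ and the identity elsewhere. We call $g=f\circ h\in\Diff$ the \emph{realization} of the sequence at scale $r$. It maps $f^j(Q_r)$ onto $f^{j+1}(Q_r)$ for $0\le j<m$, and
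\begin{equation}\label{e.real}
g^m\circ\phi_r=f^m\circ\phi_r\circ H\quad\text{on }Q.
\end{equation}
As $r\to0$, the derivative $r^{-1}D(f^j\phi_r)$ tends to $Df^j(x)$ uniformly on $Q$. Therefore \emph{$g$ is a $2\eps$-perturbation of $f$ for all $r$ below a threshold that does not depend on the maps $H_j$.}

The first two propositions use only one kind of map. Let $u,v\in T_xM$, and let $a,b$ be linear forms with $a(u)=b(v)=1$ and $a(v)=b(u)=0$. Let $R_\theta$ be the linear map that fixes $W=\ker a\cap\ker b$ pointwise and acts in the basis $(u,v)$ as the rotation by $\theta$. Put
$$\Delta_j=\max(|u|_j,|v|_j)\cdot\max(|a|_j,|b|_j)\ge1 .$$

\begin{lemma}\label{l.twist}
Given $0<\kappa<1$, there is a smooth volume-preserving flow $H^\theta$, supported in the interior of $Q$ and moving points parallel to the plane of $u$ and $v$, such that $DH^\theta=R_\theta$ on a proportion greater than $1-\kappa$ of $Q$, and
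$$\|DH^\theta-\Id\|_j\le C_\kappa\Delta_j|\theta|\qquad(0\le j<m).$$
The constant $C_\kappa\ge1$ depends only on $\kappa$ and $d$.
\end{lemma}

\begin{proof}
Write $z=su+tv+w$ with $w\in W$. Take a smooth $\beta\colon\R\to[0,1]$ that equals $1$ on $[0,1-\kappa']$ and vanishes near $[1,\infty)$. The flow
$$z\mapsto R_{\theta\beta(s^2+t^2)\beta(|w|^2/\rho^2)}\,z$$
preserves each plane $w=\mathrm{const}$ and the area on it. It is supported in the cylinder $\{s^2+t^2<1,\ |w|<\rho\}$. For $\kappa'=\kappa'(\kappa,d)$ small, it equals $R_\theta$ on a proportion greater than $1-\kappa/2$ of this cylinder.

Its derivative minus $\Id$ is a combination of $u\otimes a$, $u\otimes b$, $v\otimes a$, $v\otimes b$ with coefficients at most $C(\beta)|\theta|$, plus a term $O(|\theta|/\rho)$ coming from differentiation in $w$. Choose $\rho$ so large that the last term is at most $|\theta|$ in each of the $m$ norms. Now fill a proportion $1-\kappa/2$ of the interior of $Q$ with finitely many disjoint translated and rescaled copies of the cylinder, and copy the flow into each. This does not change the bounds on the derivative.
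\end{proof}

\begin{proof}[Proof of proposition~\ref{p.gap}]
Write $\Lambda=\Lambda_p(f)$ and $\gamma=\lambda_p(f)-\lambda_{p+1}(f)$. We may assume $\gamma>0$. Let $E$ and $F$ be the Oseledets sums for the first $p$ and the last $d-p$ exponents. Fix small $\eps,\kappa>0$, and put $\delta=\eps/C_\kappa$.

\smallskip
\emph{Exchanging directions.} We claim that there are $m$ and a set $Z$ of positive measure such that each $x\in Z$ carries an $\eps$-sequence of length $m$ whose product satisfies
\begin{equation}\label{e.swap}
DH(z)E(x)\cap F(x)\ne\{0\}
\end{equation}
for a proportion greater than $1-2\kappa$ of the points $z\in Q$.

Suppose first that for some $n\ge1$ and a positive measure set of $x$ there is a non-zero $w\in T_xM$ with
\begin{equation}\label{e.w}
\angle_0(w,E(x))<\delta\quad\text{and}\quad\angle_n(w,F(x))<\delta .
\end{equation}
A plane rotation of angle less than $\delta$ for the norm $|\cdot|_0$ takes some vector of $E(x)$ to $w$. Another one, for the norm $|\cdot|_n$, takes $w$ into $F(x)$. Apply lemma~\ref{l.twist} to each, with orthonormal data, so that $\Delta_0=1$ and $\Delta_n=1$ respectively. This gives $H_0$ and $H_n$. Taking $H_j=\mathrm{id}$ for $0<j<n$ proves the claim, since $H_0$ preserves volume.

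Otherwise, \eqref{e.w} has no solution for any $n\ge1$ and any $x$ in an invariant set of full measure. Testing vectors $w\in F$ shows that $\angle(E,F)\ge\delta$ on this set. Moreover, for non-zero $u\in E(x)$ and $v\in F(x)$,
\begin{equation}\label{e.ratio}
\frac{|v|_j}{|u|_j}\le K\,\frac{|v|_i}{|u|_i}\qquad(0\le i\le j),\qquad K=\frac2{\sin^2\delta}.
\end{equation}
By invariance it is enough to check this for $i=0<j$ and unit vectors. Let $s=\frac12\sin\delta$ and $w=u+sv$. Then $\angle_0(w,u)<\delta$, so $\sin\delta\le\sin\angle_j(w,v)\le|u|_j/(s|v|_j)$, which is~\eqref{e.ratio}.

Take $m\ge\pi C_\kappa K^2/(\eps\sin\delta)$. A set of full measure is dense and $p\notin I(f)$, so the domination inequality at time $m$ fails on a set $Z$ of positive measure. Thus for $x\in Z$ there are unit vectors $u\in E(x)$, $v\in F(x)$ with $|v|_m>\frac12|u|_m$. Choose linear forms $a$, $b$ such that
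\begin{align*}
a|_F&=0, & a(u)&=1, & |a(e)|&\le|e|_0 &&\text{for } e\in E(x),\\
b|_E&=0, & b(v)&=1, & |b(e')|&\le|e'|_m/|v|_m &&\text{for } e'\in F(x).
\end{align*}
Let $0\le j\le m$. Apply~\eqref{e.ratio} to the pairs $(u,v)$ and $(e,v)$ between times $0$ and $j$, and to $(u,v)$ and $(u,e')$ between times $j$ and $m$. We get
$$|v|_j\le K|u|_j,\quad |a(e)|\le K\frac{|e|_j}{|v|_j},\quad
|u|_j\le2K|v|_j,\quad |b(e')|\le2K\frac{|e'|_j}{|u|_j}.$$
The projections associated to $E\oplus F$ have norm at most $1/\sin\delta$, so $\Delta_j\le2K^2/\sin\delta$. Hence the maps $H_j=H^{\pi/(2m)}$ of lemma~\ref{l.twist} form an $\eps$-sequence. Its product is $H^{\pi/2}$, and $R_{\pi/2}u=v$. The claim is proved.

\smallskip
\emph{The loss of growth.} Let $A^n=\wedge^pDf^n$. There is an invariant splitting $\wedge^pTM=\ell\oplus S$, where $\ell=\wedge^pE$ and $S$ is spanned by the $p$-vectors with a factor in $F$. Call the projections $\pi_\ell$ and $\pi_S$. The exponent of $\ell$ is $\Lambda$, and the top exponent of $S$ is $\Lambda-\gamma$. By Oseledets' theorem, including the subexponential decay of angles, the quantity
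$$\rho_n(x)=\|A^n(x)|_S\|\,\|\pi_\ell A^n(f^{-n}x)\|+\|A^n(x)\|\,\|\pi_SA^n(f^{-n}x)\|$$
satisfies $\frac1n\log\rho_n\to2\Lambda-\gamma$ a.e. We reduce $Z$ so that the convergence is uniform on it.

Condition~\eqref{e.swap} implies that $\wedge^pDH(z)$ sends $\ell$ into $S$. Inserting $\pi_\ell+\pi_S$, we obtain
\begin{equation}\label{e.loss}
\big\|A^n(x)\circ\wedge^pDH(z)\circ A^n(f^{-n}x)\big\|
\le\|\wedge^pDH(z)\|\,\rho_n(x)<e^{n(2\Lambda-\gamma+2\kappa)}
\end{equation}
for all $x\in Z$ and all $z$ satisfying~\eqref{e.swap}, once $n$ is large. Here we used that $\|DH\|$ is bounded in terms of $f$ and $m$.

\smallskip
\emph{The tower.} For every large $n$ there is a compact $B\subset Z$ such that the sets $f^j(B)$, $-n\le j<n$, are disjoint and $2n\mu(B)>1-\kappa$. To see this, use ergodicity to fix $k$ such that $G=\bigcup_{0\le j<k}f^{-j}(Z)$ has measure greater than $1-\kappa/2$. Rokhlin's lemma gives a tower of height $2n+k$ and measure greater than $1-\kappa/2$ whose base lies in $G$. (In a much taller tower of almost full measure, intersect $G$ with every $(2n+k)$-th floor, choosing the best residue class and omitting the top floors.) Move each point of the base to its first visit to $Z$, and let $B$ be a large compact subset of the result.

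Fix such an $n\ge m$ for which~\eqref{e.loss} holds, and a neighborhood $U$ of $B$ whose iterates are disjoint in the same range. For $x\in B$ and small $r$ we have $Q_r\subset U$, and the realization $g$ of the sequence at $x$ is a $2\eps$-perturbation. By~\eqref{e.real},
$$g^{2n}=f^n\circ\phi_r\circ H\circ\phi_r^{-1}\circ f^n\quad\text{on }f^{-n}(Q_r).$$
At the point $f^{-n}\phi_r(z)$, the derivative of this map tends to $Df^n(x)\,DH(z)\,Df^n(f^{-n}x)$ as $r\to0$, uniformly in $z$. So for small $r$ we have $\|\wedge^pDg^{2n}\|\le e^{n(2\Lambda-\gamma+4\kappa)}$ at all points $f^{-n}\phi_r(z)$ with $z$ satisfying~\eqref{e.swap}. Call these points good.

By Vitali's theorem, finitely many disjoint such sets $Q_r$ have total measure greater than $(1-\kappa)/(2n)$. The corresponding perturbations take place in disjoint towers. Let $g$ now be the $2\eps$-perturbation that performs all of them, and let $T$ be the set of good points. The sets $g^j(T)$, $0\le j<2n$, are disjoint and cover measure greater than $1-3\kappa$. Cut each long $g$-orbit into complete passages through these sets, single steps outside them, and two end pieces of length less than $2n$. Then~\eqref{e.Lambda} gives
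\begin{align*}
\Lambda_p(g)&\le\mu(T)\,n(2\Lambda-\gamma+4\kappa)+3\kappa d\log\sup\|Dg\|\\
&\le\Lambda-\gamma/2+2\kappa+3\kappa d\log\sup\|Dg\|.
\end{align*}
The second line uses $2n\mu(T)\le1$ and $2\Lambda-\gamma=\Lambda_{p-1}(f)+\Lambda_{p+1}(f)\ge0$. Since $\sup\|Dg\|\le(1+2\eps)\sup\|Df\|$, and $\eps$ and $\kappa$ are arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p.sum}]
Let $E^p\oplus F^p$ and $E^q\oplus F^q$ be the two splittings. Take a non-periodic Oseledets regular point $x$, so that $E^p(x)\subset E^q(x)$. Apply lemma~\ref{l.twist} with $m=1$, $\kappa=1/2$, and
$$u\in E^p(x),\qquad v\in E^q(x)\cap F^p(x),\qquad a|_{F^p(x)}=0 .$$
Fix a small $\theta>0$, and let $g=f\circ h$ be the realization of $H=H^\theta$ at scale $r$.

Let $E\oplus F$ be either splitting, and $k$ its index. For a decomposable $k$-vector $\xi$, write $[\xi]$ for the volume of its projection to $E$ along $F$. Let $\xi(y)$ be a unit $k$-vector spanning $E_g(y)$. As $\theta$ is small, $E_g$ is transverse to $F$, uniformly in $r$. Computing $[Dg\,\xi(y)]$ in two ways, we find
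$$\big|\det Dg|_{E_g(y)}\big|\cdot[\xi(gy)]=\big|\det Df|_{E(hy)}\big|\cdot[Dh\,\xi(y)] .$$
Take logarithms and integrate. Since $g$ and $h$ preserve $\mu$,
$$\Lambda_k(g)-\Lambda_k(f)=\int_{Q_r}\log\frac{[Dh\,\xi(y)]}{[\xi(y)]}\,d\mu(y).$$
Given $n$, for small $r$ the sets $f^{-1}(Q_r),\dots,f^{-n}(Q_r)$ miss $Q_r$, so that $E_g(y)=Df^n\,E_g(f^{-n}y)$ for $y\in Q_r$. By domination, $E_g(y)\to E(x)$ uniformly on $Q_r$ as $r\to0$. Hence, if $\pi$ is the projection to $E(x)$ along $F(x)$,
$$\lim_{r\to0}\frac{\Lambda_k(g)-\Lambda_k(f)}{\mu(Q_r)}
=\frac1{\operatorname{vol}Q}\int_Q\log\big|\det\big(\pi\circ DH(z)|_{E(x)}\big)\big|\,dz .$$

Recall that $DH-\Id$ takes values in the plane of $u$ and $v$. For $k=q$, the map $DH$ therefore preserves $E(x)$ and induces the identity on the quotient. The determinant is $1$ and the limit is $0$. For $k=p$, the determinant is $a(DH\,u)=1+\partial_u(a\circ H-a)$. This function is positive, has mean $1$ on $Q$, and equals $\cos\theta\ne1$ on half of $Q$. By Jensen's inequality the limit is negative. So $(\Lambda_q-\Lambda_p)(g)>(\Lambda_q-\Lambda_p)(f)$ for small $r$.
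\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip

For the last proposition we have to close an orbit. All the linear algebra that this requires is contained in the next lemma.

\begin{lemma}\label{l.balls}
Given Euclidean norms $|\cdot|_0,\dots,|\cdot|_{N-1}$ on $\R^d$, there are radii $r_j>0$ such that the balls $B_j=\{|z|_j\le r_j\}$ and their sum $\Sigma=B_0+\dots+B_{N-1}$ satisfy
$$B_j\subset\sqrt{d/N}\;\Sigma\qquad\text{for all }j.$$
\end{lemma}

\begin{proof}
Write the unit ball of $|\cdot|_j$ as $P_j^{1/2}(D)$, where $P_j$ is positive definite and $D$ is the standard unit ball. Minimize the determinant of $P=\sum t_jP_j$ over all $t_j>0$ with $\prod t_j=1$. The minimum is attained because $\det P\ge t_j^d\det P_j$ for each $j$. At the minimum, by Lagrange's rule, the numbers $\tr(P^{-1}t_jP_j)$ are all equal. Their sum is $d$, so each is $d/N$.

Change coordinates linearly so that $P=\Id$. Then $\|t_jP_j\|\le\min(1,d/N)$. With $r_j=\sqrt{t_j}$ we have $B_j=(t_jP_j)^{1/2}(D)\subset\sqrt{d/N}\,D$. Finally $D\subset\Sigma$, since each $z\in D$ is the sum of the vectors $t_jP_jz\in B_j$.
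\end{proof}

\begin{proof}[Proof of proposition~\ref{p.ball}]
As $\eps$ is arbitrary, it suffices to destroy ergodicity by three successive $2\eps$-perturbations.

We use the usual cut-off. There is $\sigma=\sigma(\eps,d)>0$ with the following property: a volume-preserving affine map of Euclidean $d$-space that moves the points of the unit ball by less than $\sigma$ agrees near $0$ with a smooth volume-preserving diffeomorphism $H$, supported in the open unit ball, with $\|DH-\Id\|\le\eps$. Indeed, the affine map is the time-one map of a small affine field $X$ of divergence zero. Write $i_X\mathrm{vol}=d\tau$ with $\tau$ a small polynomial form, multiply $\tau$ by a fixed bump function, and take the time-one map of the resulting field.

Choose $\eta>0$ with $e^{2d\eta}-1<\sigma$, and let $f$ be ergodic with $\lambda_1(f)<\eta$.

\smallskip
\emph{A periodic orbit with small exponents.} This is a form of Ma\~n\'e's ergodic closing lemma~\cite{M1}; for the choice of a return by a measure count, compare \cite[\S4.1]{C}. For some $C$, the set
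$$G=\{y:\ \|Df^n(y)\|\le Ce^{\eta n}\text{ for all }n\ge0\}$$
has positive measure. Let $x$ be a non-periodic density point of $G$. Define $c$ by $(1+c)^d=3/2$, and take $N$ so large that $\delta=\sqrt{d/N}$ satisfies $2\delta/c<\sigma$. Apply lemma~\ref{l.balls} to the norms $|\cdot|_j$ on $T_xM$, and put $Q=(1+c)\Sigma$.

Since $\Sigma$ fills two thirds of $Q$, the set $G\cap\phi_r(\Sigma)$ fills more than half of $Q_r$ when $r$ is small. The first return map to $Q_r$ preserves $\mu$. So some $y\in G\cap\phi_r(\Sigma)$ makes its first return to $Q_r$ at a point $y'=f^n(y)$ of $\phi_r(\Sigma)$. Note that $n\to\infty$ as $r\to0$; in particular we may assume $n\ge N$.

Write $y=\phi_r(\sum z_j)$ and $y'=\phi_r(\sum z_j')$ with $z_j,z_j'\in B_j$. We change the summands one at a time:
$$w_j=\sum_{i<j}z_i+\sum_{i\ge j}z_i'\in\Sigma\qquad(0\le j\le N).$$
The ball $w_j+(c/\delta)B_j$ lies in $\Sigma+c\Sigma=Q$, and $|w_{j+1}-w_j|_j\le2r_j$ is less than $\sigma$ times its radius. Cutting off a translation in this ball, we get an $\eps$-sequence in which $H_j$ is a translation near $w_j$ and sends $w_j$ to $w_{j+1}$.

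Let $g$ be its realization at scale $r$. By~\eqref{e.real}, $g^N(y')=f^N(y)$. The points $f^k(y)$, $N\le k<n$, lie outside $\bigcup_{0\le j<N}f^j(Q_r)$, because $n$ is a first return time. Thus $y'$ is periodic for $g$, with least period $n$, and
$$A:=Dg^n(y')=Df^n(y)\circ D\phi_r(w_N)\circ D\phi_r(w_0)^{-1}.$$
For $r$ small enough, $\|A\|\le2Ce^{\eta n}\le e^{2\eta n}$.

\smallskip
\emph{Making the orbit elliptic.} Next we adjust the derivative, in the manner of Franks~\cite{F}. The norms $|\cdot|_j$ now refer to $g$ and $y'$. Take an $A$-invariant flag $\{0\}=V_0\subset\dots\subset V_l=T_{y'}M$ such that each $V_i/V_{i-1}$ is either a line or a plane with non-real eigenvalues. Let $e^{n\chi_i}$ be the modulus of the eigenvalues on $V_i/V_{i-1}$. Since $\chi_i\le2\eta$ and $|\det A|=1$, we have $|\chi_i|\le2d\eta$.

For $0\le j<n$, let $L_j$ act as multiplication by $e^{-\chi_i}$ on the $|\cdot|_j$-orthogonal complement of $V_{i-1}$ in $V_i$, for every $i$. Then $L_j$ preserves the flag, $\det L_j=1$ and $\|L_j-\Id\|_j<\sigma$. All eigenvalues of $A'=AL_{n-1}\cdots L_0$ have modulus one.

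An arbitrarily small change of $L_0$, keeping its determinant, makes these eigenvalues simple and leaves them on the unit circle. Indeed, put $A'$ in real block triangular form, grouping equal real eigenvalues in pairs. At most one eigenvalue $1$ and one eigenvalue $-1$ are left over. The other diagonal blocks lie in $SL(2,\R)$ and have trace in $[-2,2]$, so they can be moved slightly within $SL(2,\R)$ to have distinct traces in $(-2,2)$. After this change, $A'$ preserves an inner product.

Cut off each $L_j$ in a small $|\cdot|_j$-ball about $0$ and realize the resulting $\eps$-sequence. We get a $2\eps$-perturbation $g_1$ of $g$, with the same periodic orbit, such that $Dg_1^n(y')=A'$.

\smallskip
\emph{A periodic ball.} Identify $T_{y'}M$ with $\R^d$ so that $A'$ is orthogonal, and let $D$ be the closed unit ball. With $\phi$ now a chart at $y'$, the maps $\phi_r^{-1}\circ g_1^{-n}\circ\phi_r$ converge in $C^1$ on $D$ to an isometry as $r\to0$. For small $r$ the image of $D$ is therefore a domain
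$$D'=\{t\omega:\ \omega\in S^{d-1},\ t\ge0,\ t^d\le1+\psi(\omega)\},$$
where $\psi$ is $C^{1+\alpha}$ and tends to $0$ in $C^1$. As $D$ and $D'$ have the same volume, $\psi$ has mean zero.

For $R\in SO(d)$ choose a skew-symmetric logarithm $Y_R$, bounded and measurable in $R$. With $dR$ the Haar probability, define a vector field on the sphere by
$$V(\omega)=-\int_{SO(d)}\int_0^1\psi(e^{tY_R}\omega)\,Y_R\,\omega\;dt\,dR .$$
The field $\omega\mapsto Y_R\,\omega$ has divergence zero, so the integrand has divergence $\frac{d}{dt}\psi(e^{tY_R}\omega)$. Hence
$$\dv V(\omega)=\int_{SO(d)}\big(\psi(\omega)-\psi(R\omega)\big)\,dR=\psi(\omega).$$
The field $V$ is $C^{1+\alpha}$, and it tends to $0$ in $C^1$ together with $\psi$.

In the coordinates $\omega=z/|z|$, $s=|z|^d$, volume is a constant multiple of $d\omega\,ds$. Fix a smooth function $\beta$ supported in $(\frac12,\frac32)$ and equal to $1$ on $[\frac34,\frac54]$. The vector field
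$$X(\omega,s)=\big(-\beta'(s)V(\omega),\ \beta(s)\psi(\omega)\big)$$
has divergence $-\beta'\psi+\beta'\psi=0$. Its time-one map $H$ preserves volume, is $C^{1+\alpha}$, is supported in $2D$, and tends to the identity in $C^1$ as $r\to0$. Once $|\psi|<\frac14$, it sends $(\omega,1)$ to $(\omega,1+\psi(\omega))$, so that $H(D)=D'$.

Extend $\phi_r\circ H\circ\phi_r^{-1}$ by the identity to a map $h$ of $M$. For small $r$, the map $g_2=g_1\circ h$ is an $\eps$-perturbation of $g_1$, and the sets $g_1^j(\phi_r(2D))$, $0\le j<n$, are disjoint. Therefore
$$g_2^n(\phi_r(D))=g_1^n(\phi_r(D'))=\phi_r(D).$$
The $g_2$-orbit of this ball is an invariant set of measure $n\mu(\phi_r(D))\in(0,1)$. So $g_2$ is not ergodic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip

We end with a question that these methods do not reach. Propositions~\ref{p.gap} and~\ref{p.sum} act on integrated exponents, and it is ergodicity that turns this into information at almost every point. Without an ergodicity hypothesis, and for connected $M$, the conclusion of theorem~\ref{t.main} holds for generic conservative $C^1$ diffeomorphisms with a dominated splitting~\cite{ACW}.

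\begin{pro}
For connected $M$, does it hold on an open and dense subset of $\{f\in\Diff:\ I(f)\ne\emptyset\}$?
\end{pro}

\end{document}
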